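# Surrogate Scoring Rules without Solving for the Error Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strictly proper scoring rules (SPSR) reward a forecaster according to the realized outcome. Liu, Wang and Chen showed that a principal who never sees the outcome can pay the same scores in expectation, using only peer reports and one bit of information about the prior. Their surrogate scoring rule (SSR) mechanism is therefore dominantly truthful with infinitely many tasks and agents. We give a short proof of this theorem that never solves the mechanism's estimating equations. Those equations say that the conditional mean of the corrected label has the first three moments of a bit, and one orthogonality step shows that it equals the ground truth. We also give a shorter finite sample analysis with a slightly better rate, and show that truthfulness in finite samples is in general only approximate.

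**Keywords:** scoring rules, peer prediction, dominant truthfulness, method of moments.

## 1 Introduction

Under a strictly proper scoring rule [4, 6], a forecaster does best by reporting her belief, and her expected score measures her accuracy. Computing the score requires the outcome. In information elicitation without verification (IEWV), the principal has only the reports of other agents.

Liu, Wang and Chen [11] overcame this obstacle in the multi-task setting. Their mechanism treats a peer's report as a noisy copy of the outcome, fits its error rates to three matching frequencies, and corrects the score accordingly. Their main theorem states that the corrected score equals the SPSR in expectation for any informative peer strategies, which yields dominant truthfulness. Their proof eliminates variables from a polynomial system, checks its denominators, chooses between the roots of a quadratic, and then verifies the correction separately. This suggests a question:

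> *Can we see that the corrected score is unbiased without first recovering the error rates?*

We can. Let $Y$ be the mean of the corrected label given the outcome $y$. The mechanism's equations state that $\mathbb E[Y]=\mathbb E[Y^2]=\mathbb E[Y^3]$. Thus $Y^2-Y$ is orthogonal to $1$ and $Y$, which span all functions of $y$. So $Y$ is a bit, and the principal's knowledge of the prior tells us that it is $y$.

Our contributions are the following.

- We prove the main theorem of [11, Section 5.2] for the same mechanism and under the same assumptions (Theorem 1). Unbiasedness, uniqueness of the error rates and the case of uninformative peers all follow from the argument above.
- We derive the finite sample accuracy guarantee from one $3\times3$ Jacobian. With $M$ tasks and $N$ agents, the expected score has error $O(1/N+1/\sqrt M)$, compared with $O(1/N+\sqrt{\ln M/M})$ in [11] (Theorem 2).
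- We do not reprove the additional claim in [11, Section 5.3] that truthfulness is *exactly* dominant for large finite $M,N$, because it is false as stated. We give a counterexample (Proposition 1) and prove an approximate version (Corollary 1).

**Organization.** Sections 2 and 3 fix the notation and the model. Section 4 recalls the score correction. Section 5 presents the mechanism, the complete proof of the main theorem, and the finite sample results. Section 6 concludes. The Appendix contains the finite sample proofs and an extension to multi-outcome tasks.

### 1.1 Related work

The model and the mechanism are those of [11], which belongs to the literature on *peer prediction* [13]. Our comparisons and our counterexample concern the conference text. We have not checked them against the journal version [12], and we claim no priority for approximate truthfulness. The correction for known error rates is due to Natarajan et al. [14]. Scoring against an unbiased proxy of the outcome was studied by Witkowski et al. [16].

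The *identification of a latent class from three observations* is classical [1, 2, 10, 15]. We know of two short routes in the binary case. The first computes the second and third central moments, inverts the skewness to find the prior, and then recovers the error rates and their orientation. See Jaffe, Nadler and Kluger [9] and, recently, Hanada and Futami [7, Appendix D.5]. The second determines a two-point distribution from three moments through a Vandermonde or Hankel system, as in Prony's method and Gauss quadrature [15, 17]. Either route shortens [11]. Both identify the parameters first and then invoke the correction.

Our argument is closest to the second route. We borrow its central idea, that the polynomial vanishing at the nodes is orthogonal to polynomials of lower degree. What we add is to apply this idea to the corrected label, for which the polynomial is just $Y^2-Y$. No roots, weights or determinants then need to be found, and the conclusion is the required unbiasedness itself.

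## 2 Preliminaries

Let $S(q,y)\in\mathbb R$ be the score of a prediction $q\in[0,1]$ when the outcome is $y\in\{0,1\}$. Extend it affinely in the second argument:

$$S(q,t):=(1-t)\,S(q,0)+t\,S(q,1),\qquad t\in\mathbb R.$$

Then $\mathbb E[S(q,T)]=S(q,\mathbb E[T])$ for every integrable random variable $T$. In particular, $S(q,t)$ is the expected score under belief $t\in[0,1]$.

**Definition 1.** $S$ is *strictly proper* if $S(t,t)>S(q,t)$ for all distinct $q,t\in[0,1]$.

Throughout, $S$ is an arbitrary SPSR.

## 3 The model

### 3.1 Information structure

There are $N$ agents and $M$ tasks. Task $k$ has an unobserved outcome $y_k\in\{0,1\}$ with prior $p=\Pr[y_k=1]\in(0,1)$. Agent $i$ receives a signal $o_{i,k}$ from a finite set and forms the posterior $p_{i,k}=\Pr[y_k=1\mid o_{i,k}]$. If assigned the task, she reports some $q_{i,k}\in[0,1]$. We make the four assumptions of [11].

**Assumption 1.** The vectors $(y_k,o_{1,k},\dots,o_{N,k})$ are i.i.d. over $k$.

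**Assumption 2.** Given $y_k$, the signals on task $k$ are mutually independent.

**Assumption 3.** We have $p\ne\frac12$, and the principal knows on which side of $\frac12$ it lies.

**Assumption 4.** Each agent uses one strategy, a possibly randomized map from posteriors to reports, on all her tasks. The randomization is independent across agents and tasks.

Signal distributions and strategies may differ between agents. From now on we fix an agent $i$ and one of her tasks, and omit the index $k$. Her peers are *informative* if the conditional mean of their average report is different for $y=0$ and $y=1$.

### 3.2 Mechanism design goals

Let $R(q)$ be the payment to agent $i$ for reporting $q$.

**Quantifying information.** When her peers are informative, we want $\mathbb E[R(q)\mid y,o_i]=S(q,y)$. This implies $\mathbb E[R(q)\mid o_i]=S(q,p_i)$.

**Dominant truthfulness.** For all peer strategies, all signals $o_i$ and all $q\ne p_i$, we want

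$$\mathbb E[R(p_i)\mid o_i]\ \ge\ \mathbb E[R(q)\mid o_i],$$

with strict inequality when her peers are informative. Averaging over $q$ extends this comparison to randomized misreports.

## 4 Elicitation with noisy ground truth

Suppose the principal sees a bit $z$ that is independent of $o_i$ given $y$. Write

$$x_v:=\Pr[z=1\mid y=v],\qquad v\in\{0,1\}.$$

The error rates of $z$ are $e^-=x_0$ and $e^+=1-x_1$. A principal who believes $(x_0,x_1)$ to be $(u_0,u_1)$, with $u_0\ne u_1$, scores the agent against the *corrected label* $h(z)$:

$$R(q)=S(q,h(z)),\qquad h(t):=\frac{t-u_0}{u_1-u_0}.\tag{1}$$

This is the rule $\mathrm{SSR}_\alpha$ of [11]. Indeed, substituting $u_0=e^-$ and $u_1=1-e^+$ gives

$$\frac{(1-e^-)S(q,1)-e^+S(q,0)}{1-e^+-e^-}\ \text{ if } z=1,\qquad \frac{(1-e^+)S(q,0)-e^-S(q,1)}{1-e^+-e^-}\ \text{ if } z=0.$$

The payment is affine in $z$. So for any constants $u_0\neq u_1$, correct or not,

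$$\mathbb E[R(q)\mid y,o_i]=S\big(q,h(x_y)\big).\tag{2}$$

It therefore suffices to find $h$ with $h(x_y)=y$.

## 5 Elicitation without verification

### 5.1 Reference report and the mechanism

On each task, draw an ordered triple of distinct peers $j_1,j_2,j_3$ of agent $i$, uniformly and independently of everything else. Given their reports, draw independent bits $z_r\sim\mathrm{Bernoulli}(q_{j_r})$. The *reference report* is $z:=z_1$.

By Assumptions 2 and 4, $z$ is independent of $o_i$ given $y$. Also, $x_v$ is the mean of the peers' average report given $y=v$. Hence the peers are informative exactly when $x_0\ne x_1$.

**Definition 2.** A *fit* to a vector $m=(m_1,m_2,m_3)$ is a real triple $(\pi,u_0,u_1)$ satisfying

$$(1-\pi)\,u_0^{\,r}+\pi\,u_1^{\,r}=m_r,\qquad r=1,2,3,\tag{3}$$

such that $u_0\ne u_1$, and $\pi\in(0,1)$ lies strictly on the same side of $\frac12$ as $p$.

By Assumption 3, the principal can tell whether a triple is a fit.

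> **Mechanism 1 (SSR mechanism [11]).** To score agent $i$:
>
> 1. For $r=1,2,3$, let $m_r$ be the fraction of tasks on which $z_1=\dots=z_r=1$.
> 2. If $m$ has a fit, pay (1) on each of her tasks, using that fit and the task's reference report.
> 3. Otherwise pay $0$.

We will see that there is never more than one fit. The vector $m$ depends only on peers, so an agent's report on one task does not affect her payments on other tasks.

If each task is assigned to only three agents, step 1 uses the tasks not assigned to $i$, and $M$ counts those tasks. Nothing below depends on whether the scored task is among those counted.

### 5.2 Asymptotic setting

As in [11], having infinitely many agents means that $z_1,z_2,z_3$ are i.i.d. given $y$. Having infinitely many tasks means that frequencies equal probabilities. Thus

$$m_r=\mathbb E[z_1\cdots z_r]=\mathbb E[x_y^{\,r}],\qquad r=1,2,3.\tag{4}$$

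**Lemma 1.** *Let $y\sim\mathrm{Bernoulli}(p)$, let $x_0,x_1$ be any real numbers, and let $m_r=\mathbb E[x_y^{\,r}]$. For every fit to $m$, the map $h$ in (1) satisfies $h(x_y)=y$.*

*Proof.* Put $Y=h(x_y)$. By (3), $\mathbb E[f(x_y)]=(1-\pi)f(u_0)+\pi f(u_1)$ for every polynomial $f$ of degree at most three. Taking $f=h,h^2,h^3$ gives

$$\mathbb E[Y]=\mathbb E[Y^2]=\mathbb E[Y^3]=\pi .$$

So $Y^2-Y$ is orthogonal to both $1$ and $Y$ for the inner product $\mathbb E[UV]$. Since $Y$ has variance $\pi-\pi^2>0$, these two span the two-dimensional space of functions of $y$. Hence $Y^2=Y$.

A nonconstant $\{0,1\}$-valued function of $y$ is either $y$ or $1-y$. The latter has mean $1-p$, which is on the opposite side of $\frac12$ from $\pi$. ∎

**Theorem 1 (Liu, Wang and Chen).** *Under Assumptions 1–4, with infinitely many tasks and agents, Mechanism 1 has the following properties for every SPSR $S$ and all peer strategies.*

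1. *If the peers are informative, then $\mathbb E[R(q)\mid y,o_i]=S(q,y)$ for every $q$, and the unique fit is $(p,x_0,x_1)$.*
2. *If the peers are not informative, the payment is $0$.*
3. *The mechanism is dominantly truthful.*

*Proof.* If $x_0\ne x_1$, then $(p,x_0,x_1)$ is a fit by (4). For any fit, Lemma 1 and (2) give $\mathbb E[R(q)\mid y,o_i]=S(q,y)$. Moreover, $h(x_0)=0$ and $h(x_1)=1$ say that $u_0=x_0$ and $u_1=x_1$, and $\pi=\mathbb E[h(x_y)]=p$.

If $x_0=x_1$, then $h(x_y)=y$ is impossible. So there is no fit and the payment is $0$.

Given $o_i$, the expected payment in the first case is $S(q,p_i)$, which is uniquely maximized at $q=p_i$. In the second case it is constant. ∎

This completes the proof of the main theorem. We record two further facts for later use.

**Remark 1 (Uniqueness).** Any vector $m$ has at most one fit. Given two fits, apply Lemma 1 with one of them in the role of $(p,x_0,x_1)$.

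**Remark 2 (Computing the fit).** A fit satisfies

$$m_2-m_1^2=\pi(1-\pi)(u_1-u_0)^2>0.\tag{5}$$

Write $(t-u_0)(t-u_1)=t^2-at+b$. Then (3) gives $m_2-am_1+b=0$ and $m_3-am_2+bm_1=0$, so

$$a=\frac{m_3-m_1m_2}{m_2-m_1^2},\qquad b=\frac{m_1m_3-m_2^2}{m_2-m_1^2}.\tag{6}$$

The root nearer to $m_1$ carries the larger weight. This is the estimation procedure of [11], which therefore returns our fit whenever one exists.

### 5.3 Finite sample analysis

Now let $M$ and $N\ge4$ be finite. As in [11], the score is bounded, say $|S(q,y)|\le B$ for $y\in\{0,1\}$. Let

$$h^*(t)=\frac{t-x_0}{x_1-x_0},\qquad R^*(q)=S(q,h^*(z))$$

be the correction and the payment that use the true error rates. The frequencies now satisfy (4) only approximately, and the next lemma says that the fit is stable under this perturbation. The proofs for this subsection are in Appendix A.

**Lemma 2.** *Suppose $|x_1-x_0|\ge\kappa>0$. There are $c,L>0$, depending only on $p$ and $\kappa$, such that every $m$ with*

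$$\eta:=\max_{r\le3}\big|m_r-\mathbb E[x_y^{\,r}]\big|<c$$

*has a fit. This fit is continuous in $m$. It satisfies $|u_v-x_v|\le L\eta$ for $v=0,1$, and $|h-h^*|\le L\eta$ on $[0,1]$.*

Sampling peers without replacement contributes $O(1/N)$ to $\eta$, and sampling tasks contributes about $1/\sqrt M$. This leads to the following bounds.

**Theorem 2.** *Suppose $|x_1-x_0|\ge\kappa>0$. There is a constant $C=C(p,\kappa)$ with the following properties.*

1. *Let $\delta\in(0,1)$ and suppose $\epsilon:=1/N+\sqrt{\ln(6/\delta)/M}\le1/C$. With probability at least $1-\delta$, a fit exists, both estimated error rates are within $C\epsilon$ of the true ones, and $|R(q)-R^*(q)|\le CB\epsilon$ for all $q$.*
2. *If $N\ge C$, then for all $q$ and $o_i$,*

$$\big|\mathbb E[R(q)\mid o_i]-S(q,p_i)\big|\ \le\ \epsilon_{M,N}:=CB\Big(\frac1N+\frac1{\sqrt M}\Big).$$

In particular, the expected scores of Section 5.2 are the limits of the finite ones whenever $|x_1-x_0|$ stays bounded away from zero. Applying part 2 to both $q$ and $p_i$ gives the incentive guarantee.

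**Corollary 1.** *Under the hypotheses of Theorem 2(2), no misreport gains more than $2\epsilon_{M,N}$ in expectation. A report $q$ is strictly worse than the truth whenever $S(p_i,p_i)-S(q,p_i)>2\epsilon_{M,N}$.*

The last theorem of [11, Section 5.3] asserts exact dominance for large finite $M,N$ when $S$ is strongly concave and Lipschitz. Its proof bounds the loss from misreporting below by a constant times $|q-p_i|$. The Brier score $S(q,y)=1-(q-y)^2$ meets both hypotheses, but its loss is only $(q-p_i)^2$. A small bias can then make a small misreport profitable.

**Proposition 1.** *Let $S$ be the Brier score and let $|x_1-x_0|\ge\kappa>0$. Fix any $N$ that is large enough in terms of $p$ and $\kappa$. Suppose that agent $i$ has two distinct possible posteriors in $(0,1)$, and that the functions $g_j(y):=\mathbb E[q_j\mid y]$, $j\ne i$, are not all equal.*

*Then, for all sufficiently large $M$, some misreport strictly beats the truth at one of her signals. This remains true if payments are multiplied by $|u_1-u_0|$, the normalization used in [11].*

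For example, take $p=1/3$ and let all peers be truthful. Let even-numbered agents observe $y$, and let odd-numbered agents observe $y$ flipped with probability $1/4$. An odd-numbered agent has posteriors $3/5$ and $1/7$, and the proposition applies to her with $\kappa=8/35$ for every large $N$.

## 6 Concluding remarks

The SSR mechanism rescales a peer's report until its first three matching moments are those of a bit. Because the functions of the outcome form a plane, this already forces the conditional mean of the rescaled report to be the outcome or its complement. One bit about the prior decides between them. Since the argument uses no formula for the error rates, it extends to any number of outcomes (Appendix B).

# Appendix

## A Missing proofs

Constants in $O(\cdot)$ depend only on $p$ and $\kappa$. Note that $\kappa\le1$ and that $|h^*|\le1/\kappa$ on $[0,1]$.

### A.1 Proof of Lemma 2

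Let $F(\pi,w_0,w_1)=\big((1-\pi)w_0^r+\pi w_1^r\big)_{r=1,2,3}$. Its Jacobian determinant at $(p,0,1)$ is

$$\det\begin{pmatrix}1&1-p&p\\ 1&0&2p\\ 1&0&3p\end{pmatrix}=-p(1-p)\ne0 .$$

By the inverse function theorem, $F$ has a Lipschitz local inverse near $F(p,0,1)=(p,p,p)$. The neighborhood and the Lipschitz constant depend only on $p$.

Expand $h^*(t)^r$ in powers of $t$, replace $t^j$ by $m_j$ for $j\ge1$, and call the result $\mu_r$. Using $\mathbb E[x_y^{\,j}]$ in place of $m_j$ would give $\mathbb E[y^r]=p$. Therefore $|\mu_r-p|\le7\eta/\kappa^3$. For small $\eta$ we may thus define, continuously in $m$,

$$(\pi,w_0,w_1):=F^{-1}(\mu)=(p,0,1)+O(\eta),\qquad u_v:=x_0+(x_1-x_0)w_v .$$

We have $h^*(u_v)=w_v$, and $1,h^*,(h^*)^2,(h^*)^3$ form a basis of the polynomials of degree at most three. So $F(\pi,w_0,w_1)=\mu$ is equivalent to (3). The other conditions of Definition 2 hold for small $\eta$, and the fit is unique by Remark 1. Finally, $u_v=x_v+O(\eta)$, and on $[0,1]$,

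$$h=\frac{h^*-w_0}{w_1-w_0}=h^*+O(\eta).$$

∎

### A.2 Proof of Theorem 2

**Error in the frequencies.** Let $\bar m=\mathbb E[m]$ and $g_j(y)=\mathbb E[q_j\mid y]$. Conditional independence gives

$$\bar m_r=\mathbb E[g_{j_1}(y)\cdots g_{j_r}(y)].$$

If the indices were drawn with replacement, this expectation would be $\mathbb E[x_y^{\,r}]$. We compare the two ways of sampling in the standard way [5]. Three independent indices collide with probability at most $3/(N-1)$, and given no collision they form a uniform distinct triple. The product lies in $[0,1]$, so

$$\big|\bar m_r-\mathbb E[x_y^{\,r}]\big|\le\frac3{N-1}.\tag{7}$$

Each $m_r$ is an average of $M$ i.i.d. bits. It has variance at most $1/(4M)$, and Hoeffding's inequality [8] gives $\Pr[|m_r-\bar m_r|\ge s]\le2e^{-2Ms^2}$. Hence

$$\Pr\Big[\eta\ge\frac3{N-1}+s\Big]\le6e^{-2Ms^2},\qquad \mathbb E[\eta]\le\frac3{N-1}+\frac3{2\sqrt M}.\tag{8}$$

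**Part 1.** By (8), $\eta\le4\epsilon$ with probability at least $1-\delta$. For $C>4/c$, Lemma 2 then applies. It bounds the errors in the rates and gives $|R(q)-R^*(q)|\le2BL\eta$.

**Part 2.** We also need to bound the payment when $\eta\ge c$. For any fit, the quantity (5) is a positive integer multiple of $M^{-2}$, so $|u_1-u_0|\ge2/M$. Since

$$h(z)=\pi+\frac{z-m_1}{u_1-u_0},$$

we get $|h(z)|\le1+M/2$. Thus $|R(q)|\le B(M+3)$ always.

Once $3/(N-1)\le c/2$, (8) gives $\Pr[\eta\ge c]\le6e^{-Mc^2/2}$. Therefore

$$\mathbb E|R(q)-R^*(q)|\le2BL\,\mathbb E[\eta]+O\big(BMe^{-Mc^2/2}\big)=O\Big(\frac BN+\frac B{\sqrt M}\Big).$$

The difference $R(q)-R^*(q)$ depends only on the peers' data, so it is independent of $o_i$ given $y$. Conditioning on $y$ increases the mean of a nonnegative variable by a factor of at most $1/\min(p,1-p)$. The same bound therefore holds given $o_i$. Finally, $\mathbb E[R^*(q)\mid o_i]=S(q,p_i)$ by (2). ∎

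### A.3 Proof of Proposition 1

Let $n=N-1$ satisfy $3/n<c$. By (7) and Lemma 2, $\bar m$ has a fit $(\bar\pi,\bar u_0,\bar u_1)$, with correction $\bar h$. We have $\bar m_1=\mathbb E[x_y]$, whereas

$$\bar m_2=\mathbb E\bigg[\frac{n^2x_y^2-\sum_{j\ne i}g_j(y)^2}{n(n-1)}\bigg]<\mathbb E[x_y^2].$$

Indeed, $\sum_{j\ne i}g_j(y)^2\ge nx_y^2$ by Cauchy–Schwarz, strictly for at least one value of $y$.

If $\bar h=h^*$, then $\bar u_v=x_v$. The first equation of (3) would give $\bar\pi=p$, and the second would give $\bar m_2=\mathbb E[x_y^2]$, a contradiction. So the affine maps $\bar h$ and $h^*$ agree at no more than one point.

The two posteriors give distinct values of $t=\mathbb E[z\mid o_i]=x_0+(x_1-x_0)p_i$, and $h^*(t)=p_i$ for each. We can therefore fix a signal for which $p_i\in(0,1)$ and $\tau:=\bar h(t)\ne p_i$.

Let $M\to\infty$. The probability that $m$ lies outside any fixed neighborhood of $\bar m$ decays exponentially, also conditionally on this signal. The fit is continuous at $\bar m$, and payments are $O(M)$ by Section A.2. Hence, for each $q$,

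$$\mathbb E[R(q)\mid o_i]\ \longrightarrow\ S(q,\tau)=1-\tau+\tau^2-(q-\tau)^2 .$$

Choose $q\in(0,1)$ strictly closer to $\tau$ than $p_i$ is. This report beats $p_i$ for all large $M$.

Multiplying payments by $|u_1-u_0|$ multiplies the limit by $|\bar u_1-\bar u_0|>0$. The passage to the limit remains valid because the coefficients in (6) have absolute value at most $M^2$, so the multiplied payments are still polynomially bounded in $M$. ∎

## B SSR for multi-outcome tasks

The multi-outcome extension in [11] assumes that the confusion matrix $\big(\Pr[z=b\mid y=a]\big)_{a,b}$ is known. That three observations can identify it is also known [1, 10, 18]. Here we show that the proof of Lemma 1 covers this case directly. The link it uses between orthogonally decomposable tensors and algebras of idempotents appears in [3].

Let $y\in\{1,\dots,K\}$ have prior probabilities $\rho_1>\dots>\rho_K>0$, of which the principal knows only the order. Reports are distributions over outcomes, and $z_r$ is drawn from the report of peer $j_r$. We work in the asymptotic setting.

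A *fit* now consists of real functions $h_1,\dots,h_K$ on the outcomes and numbers $\pi_1>\dots>\pi_K>0$ such that, for all $a,b,c$,

$$\mathbb E[h_a(z_1)h_b(z_2)]=\pi_a\mathbf 1\{a=b\},\qquad \mathbb E[h_a(z_1)h_b(z_2)h_c(z_3)]=\pi_a\mathbf 1\{a=b=c\}.$$

The mechanism pays $R(q)=\sum_a h_a(z)S(q,a)$ if a fit exists, and $0$ otherwise.

**Theorem 3.** *A fit exists if and only if the confusion matrix is invertible, and in that case $\mathbb E[R(q)\mid y,o_i]=S(q,y)$. Hence truthful reporting is always optimal, and strictly so when the matrix is invertible.*

*Proof.* Put $Y_a=\mathbb E[h_a(z)\mid y]$. By conditional independence, the two expectations above equal $\mathbb E[Y_aY_b]$ and $\mathbb E[Y_aY_bY_c]$. If the matrix is invertible, we can choose $h_a$ so that $Y_a=\mathbf 1\{y=a\}$. With $\pi_a=\rho_a$, this is a fit.

Conversely, take any fit. The $Y_a$ are nonzero and orthogonal, so they form a basis of the functions of $y$. In particular, the matrix is invertible. Each function $Y_aY_b-\mathbf 1\{a=b\}Y_a$ is orthogonal to every $Y_c$, and so vanishes.

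Thus the $Y_a$ are indicators of $K$ disjoint nonempty sets of outcomes, which must be singletons. Their probabilities $\pi_a$ decrease in $a$, so $Y_a=\mathbf 1\{y=a\}$. It follows that $\mathbb E[R(q)\mid y,o_i]=\sum_aY_aS(q,a)=S(q,y)$, and strict properness of $S$ gives the last claim. ∎
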